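\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\ort}{\perp\!\!\!\perp}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MG}{\mathcal{M}(\mathcal{G})}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}

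\begin{document}

\title{Efficiency of optimal covariate adjustment in non-parametric causal graphical models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rotnitzky and Smucler gave a sound and complete algorithm that decides, from a causal directed acyclic graph, whether the optimally adjusted estimator of an interventional mean attains the semiparametric variance bound at every law in the model. We give a short proof of their theorem that never computes the efficient influence function. An influence function is efficient exactly when each of its martingale increments along a topological order depends only on the current vertex and its parents. Soundness then follows by backward induction, and completeness from two laws on binary variables. We also restate the criterion in terms of immoralities. For the companion theorem, that the optimal adjustment set has the smallest asymptotic variance among all adjustment sets, we give a brief self-contained proof that includes the exact variance formula.
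\end{abstract}

\section{Introduction}

A causal directed acyclic graph (DAG) usually offers many covariate sets that control for confounding, and the criterion of \citet{shpitser} identifies all of them. The choice among them affects precision. For linear models and least squares estimators, \citet{henckel} found a set $\bO$, determined by the graph alone, that minimizes the asymptotic variance. \citet{rs}, henceforth RS, proved that $\bO$ is also optimal in non-parametric models. \citet{smucler} extended these comparisons to dynamic treatment regimes and to graphs with hidden variables.

The best adjusted estimator may still lose to an estimator that uses the conditional independencies of the DAG. For point interventions, RS characterized the graphs in which this never happens: their Algorithm 2 returns \texttt{efficient=True} if and only if adjustment for $\bO$ is efficient at every law in the model. This is Theorem 10 in the arXiv version of RS, whose numbering we follow, and Theorem 19 in the journal version. The original proof, the only one we know, derives two formulas for the efficient influence function and justifies the marginalization of irrelevant vertices. It then uses six auxiliary lemmas on paths and on counterexample laws to decide which terms of the formula cancel. \citet{guo} studied cancellations in the same formula to solve the more general problem of finding all uninformative variables.

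Our main contribution, in Section \ref{sec:eff}, is a much shorter proof of Theorem 10 of RS. We do not project the influence function of the adjusted estimator onto the tangent space. We only ask whether it already lies there. This can be tested one vertex at a time, and a single failure settles the matter, so cancellation between terms never has to be ruled out. One construction then serves for both baseline covariates and mediators, and no marginal model is needed.

Two ingredients are borrowed. The test, Lemma \ref{lem:tangent}, reformulates the known description of the tangent space of a Bayesian Network; see \citet{tsiatis}, RS and \citet{bhattacharya}. It is also close to the description by \citet{phung} of tangent spaces as intersections over single independence constraints. The idea of multiplying two parents and passing the product down a directed path appears in the counterexamples of RS. We invoke no result from RS; the standard facts that we use are listed as (F1)--(F6) below.

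Our second contribution, in Section \ref{sec:opt}, is a compact proof of the optimality of $\bO$ (Theorem 2 of RS) for joint interventions and arbitrary contrasts. Here the simplification is more modest. We reprove two independence statements of \citet{henckel} and merge the supplementation and deletion steps of RS into one orthogonal decomposition. Section \ref{sec:eff} does not depend on this result.

Section \ref{sec:back} fixes notation, Section \ref{sec:disc} lists further questions, and the Appendix contains the proofs.

\section{Background}\label{sec:back}

\subsection{Definitions and notation}

\noindent\textbf{Ancestry.} Throughout, $\G$ is a DAG with finite vertex set $\bV$. We write $\pa$, $\an$ and $\de$ for parents, ancestors and descendants, and take unions when the argument is a set. Each vertex is its own ancestor and descendant. The family of $V$ is $\fa(V)\equiv\{V\}\cup\pa(V)$. A set is ancestral if it contains the parents of its members. Given a topological order, $\pr(V)$ is the set of vertices that strictly precede $V$.

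\smallskip
\noindent\textbf{Moral graph.} The moral graph of a DAG is the undirected graph that joins any two members of a common family. An immorality at $V$ is a pair of non-adjacent parents of $V$.

\smallskip
\noindent\textbf{Separation.} A path is open given $\bZ$ if none of its non-colliders is in $\bZ$ and each of its colliders has a descendant in $\bZ$. Otherwise it is blocked. We write $\ort_{\G}$ for d-separation and $\ort$ for conditional independence.

\subsection{Causal graphical models}

The Bayesian Network $\MG$ consists of the laws $P$ under which each vertex is independent of its non-descendants given its parents (the Local Markov Property). As usual, the laws in any one submodel are taken to have densities with respect to a common product measure. Every variable can take at least two values. We use three classical facts.

\begin{itemize}
\item[(F1)] $P\in\MG$ if and only if its density factors as $\prod_{V}p(V\mid\pa(V))$. In that case every d-separation is a conditional independence \citep[Theorem 3.27]{lauritzen}.
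\item[(F2)] $\bS_1\ort_{\G}\bS_2\mid\bS_3$ if and only if $\bS_3$ separates $\bS_1$ from $\bS_2$ in the moral graph of the subgraph induced by $\an(\bS_1\cup\bS_2\cup\bS_3)$ \citep[Proposition 3.25]{lauritzen}.
\item[(F3)] Every DAG admits a strictly positive law on binary variables whose conditional independencies are exactly its d-separations \citep{meek}.
\end{itemize}

Let $\bA$ be a set of finite valued treatments and let $Y\in\de(\bA)\setminus\bA$ be a real outcome. The law under the intervention $\bA=\ba$ is obtained by deleting the factors of $\bA$ from the density and setting $\bA$ to $\ba$. The mean of $Y$ under this law is the interventional mean $\chi_{\ba}$. We consider only laws under which $E(Y^2)<\infty$ and the treatment probabilities that we divide by are bounded away from zero. Dependence on $P$ is left implicit.

\subsection{Adjustment sets}

A set $\bZ\subset\bV\setminus(\bA\cup\{Y\})$ is an adjustment set if, for all $P\in\MG$ and all $\ba$, the interventional distribution function of $Y$ is $y\mapsto E[P(Y\le y\mid\bA=\ba,\bZ)]$. A path from $\bA$ is proper if only its first vertex is in $\bA$, and causal if it is directed away from $\bA$. Following \citet{henckel}, let $\bC$ be the set of vertices outside $\bA$ that lie on proper causal paths from $\bA$ to $Y$, and put
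\[
\forb\equiv\de(\bC)\cup\bA,\qquad \bO\equiv\pa(\bC)\setminus\forb .
\]
Note that $Y\in\bC$ and that every vertex of $\bC$ has a directed path to $Y$ within $\bC$.

\begin{itemize}
\item[(F4)] $\bZ$ is an adjustment set if and only if it is disjoint from $\forb$ and blocks every proper non-causal path from $\bA$ to $Y$ \citep{shpitser,perkovic}.
\end{itemize}

\begin{lemma}\label{lem:O}
We have $\bO=\pa(\bC)\setminus(\bC\cup\bA)$, and $\bO$ contains no descendant of $\bA$. If $\bS$ is an ancestral set that contains $\bA\cup\bO$ and is disjoint from $\bC$, then $Y\ort\bS\mid\bA,\bO$ under every $P\in\MG$.
\end{lemma}

\subsection{Non-parametric estimation}

For an adjustment set $\bZ$, define
\[
b_{\ba}(\bZ)\equiv E(Y\mid\bA=\ba,\bZ),\qquad
\pi_{\ba}(\bZ)\equiv P(\bA=\ba\mid\bZ),\qquad
\omega_{\ba}(\bZ)\equiv I_{\ba}(\bA)/\pi_{\ba}(\bZ),
\]
where $I_{\ba}(\bA)$ is the indicator of $\bA=\ba$. Regular asymptotically linear non-parametric estimators of $\chi_{\ba}=E[b_{\ba}(\bZ)]$, called NP-$\bZ$ estimators, have influence function
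\[
\psi_{\ba}(\bZ)\equiv\omega_{\ba}(\bZ)\{Y-b_{\ba}(\bZ)\}+b_{\ba}(\bZ)-\chi_{\ba}
\]
\citep{robins,hahn}. The resulting estimator of a contrast $\Delta=\sum_{\ba}c_{\ba}\chi_{\ba}$ has asymptotic variance $\sigma^2_{\Delta,\bZ}\equiv\var[\sum_{\ba}c_{\ba}\psi_{\ba}(\bZ)]$.

\section{Optimality among adjustment sets}\label{sec:opt}

\begin{theorem}[RS, Theorem 2]\label{thm:opt}
Let $\bZ$ be an adjustment set. Then $\bO$ is an adjustment set and, for every $P\in\MG$ and every contrast $\Delta$,
\[
\sigma^2_{\Delta,\bZ}-\sigma^2_{\Delta,\bO}
=\var\Big[\sum_{\ba}c_{\ba}Q_{\ba}\Big]
+\sum_{\ba}c_{\ba}^2\,E\Big[\pi_{\ba}(\bO)\var(Y\mid\bA=\ba,\bO)\var\Big(\frac{1}{\pi_{\ba}(\bZ)}\,\Big|\,\bA=\ba,\bO\Big)\Big]\ge0 .
\]
Here $Q_{\ba}\equiv\{\omega_{\ba}(\bZ)-1\}\{b_{\ba}(\bO)-b_{\ba}(\bZ)\}$, and
\[
\cov(Q_{\ba},Q_{\ba'})=E\Big[\Big\{\frac{I_{\ba}(\ba')}{\pi_{\ba}(\bZ)}-1\Big\}\cov\{b_{\ba}(\bO),b_{\ba'}(\bO)\mid\bZ\}\Big].
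\]
\end{theorem}

RS write this formula with $b_{\ba}(\bO\cup\bZ)$ and $\pi_{\ba}(\bO\cup\bZ)$. By \eqref{eq:two} in the proof, these equal $b_{\ba}(\bO)$ and $\pi_{\ba}(\bZ)$.

\section{Efficiency under the Bayesian Network}\label{sec:eff}

In this section $\bA=\{A\}$ is a point intervention and the level $a$ is fixed. We abbreviate $\chi_a$, $b_a(\bO)$, $\omega_a(\bO)$ and $\psi_a(\bO)$ to $\chi$, $b$, $\omega$ and $\psi$. The set $\bO$ is an adjustment set by Lemma \ref{lem:O}: intervening on $A$ does not change the law of $\bO$, and the factors of $\bC$ involve only $\bC$, $A$ and $\bO$.

\subsection{Semiparametric efficiency and martingale increments}

The tangent space $\Lambda(P)$ is the closed linear span in $L_2(P)$ of the scores of regular, that is, quadratic mean differentiable, submodels $t\mapsto P_t\in\MG$ with $P_0=P$. We need two facts from \citet[Sections 25.3 and 25.5]{vdv}.

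\begin{itemize}
\item[(F5)] The efficient influence function of a parameter is the projection onto $\Lambda(P)$ of any of its influence functions. Its variance is the semiparametric variance bound.
\item[(F6)] If a regular submodel has score $s$, the induced submodel for a subvector $\bS$ is regular with score $E(s\mid\bS)$. In particular $p_t(\bS)/p_0(\bS)=1+tE(s\mid\bS)+o_P(t)$.
\end{itemize}

Since $\chi=E[b_a(\bO)]$ throughout $\MG$, the function $\psi$ is an influence function of $\chi$. By (F5), it is the efficient one at $P$ if and only if $\psi\in\Lambda(P)$. Otherwise its variance is strictly above the bound.

Fix a topological order. For $f\in L_2(P)$ define the increment of $f$ at $V$ by
\[
D_Vf\equiv E[f\mid V,\pr(V)]-E[f\mid\pr(V)].
\]
We call this increment \emph{local} if it is almost surely a function of $\fa(V)$.

\begin{lemma}\label{lem:tangent}
Let $P\in\MG$. A mean zero $f\in L_2(P)$ belongs to $\Lambda(P)$ if and only if all its increments are local.
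\end{lemma}

\subsection{The graphical criterion}

Put $\bW\equiv\an(\bO)$, $\bS_0\equiv\an(\bO\cup\{A\})$ and $\bL\equiv\bS_0\setminus(\bW\cup\{A\})$. Order the vertices in the blocks
\[
\bW,\quad\bL,\quad A,\quad\bC,\quad\text{all other vertices},
\]
using any topological order within each block. By Lemma \ref{lem:O} this is a topological order of $\G$. Let $X_1,\dots,X_n$ list the vertices of $\bW\cup\bC$ in this order. Thus $\bW=\{X_1,\dots,X_J\}$ for some $J\ge0$, and $X_n=Y$.

\begin{lemma}\label{lem:inc}
$D_V\psi=D_Vb$ for $V\in\bW$, and $D_V\psi=D_V(\omega Y)=\omega D_VY$ for $V\in\bC$. All other increments of $\psi$ vanish.
\end{lemma}

RS define $\bO_{\min}$ as the smallest set $\bO'\subset\bO$ with $A\ort_{\G}\bO\setminus\bO'\mid\bO'$. Let $\mathcal H$ be the moral graph of the subgraph induced by $\bS_0$. By (F2), this d-separation holds if and only if $\bO'$ contains every vertex of $\bO$ that is joined to $A$ in $\mathcal H$ by a path with no interior vertex in $\bO$. These vertices therefore form $\bO_{\min}$, and
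\begin{equation}\label{eq:omin}
A\ort_{\G}\bO\setminus\bO'\mid\bO'\iff\bO_{\min}\subset\bO' .
\end{equation}

\begin{theorem}\label{thm:main}
$\psi$ is the efficient influence function of $\chi$ at every $P\in\MG$ if and only if both of the following hold.
\begin{itemize}
\item[\textup{(C1)}] $\{A\}\cup\bO_{\min}\subset\pa(Y)$.
\item[\textup{(C2)}] For each $1\le i<n$, every parent of $X_{i+1}$ that precedes $X_i$ is a parent of $X_i$.
\end{itemize}
If either condition fails, then $\psi$ is inefficient at a strictly positive law on binary variables.
\end{theorem}

\begin{example}
Consider the DAG with edges $A\to M\to Y$, $A\to Y$ and $O\to Y$. The list is $(O,M,Y)$ and $\bO_{\min}=\emptyset$, so (C1) holds. Condition (C2) fails because $O$ is a parent of $Y$ but not of $M$. Let $O,A,M$ be independent fair signs, and let $Y$ be a sign with $E(Y\mid O,A,M)=OM/2$. Then $D_M\psi=I_a(A)\,OM$. This is not local, so the NP-$\bO$ estimator is inefficient at this law. Adding the edge $O\to M$ makes (C2) hold.
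\end{example}

\subsection{The algorithm of Rotnitzky and Smucler}

Algorithm 2 of RS first prunes $\G$. It deletes the non-ancestors of $Y$. It then visits, in reverse topological order, the ancestors of $A$ other than $A$ whose directed paths to $Y$ all pass through $A$. Each is removed, and its parents become parents of its only remaining child. The vertices that remain are sorted as $(W_1,\dots,W_J,A,M_1,\dots,M_{K+1})$, with $M_{K+1}=Y$. Let $O_T$ be the last vertex of $\bO$. The algorithm returns \texttt{efficient=True} exactly when the pruned graph passes both of the following tests.
\begin{itemize}
\item[(T1)] Either $J\le1$, or $\bO\subset\fa(O_T)$ and $\pa(W_{j+1})\subset\fa(W_j)$ for $2\le j\le J-1$.
\item[(T2)] Either $K=0$, or $\{A\}\cup\bO_{\min}\subset\pa(Y)$ and $\pa(M_{k+1})\subset\fa(M_k)$ for $1\le k\le K$.
\end{itemize}
These tests restate (C1) and (C2), which gives the theorem of RS.

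\begin{corollary}[RS, Theorem 10]\label{cor:alg}
Algorithm 2 of RS returns \textup{\texttt{efficient=True}} if and only if $\psi$ is the efficient influence function of $\chi$ at every $P\in\MG$.
\end{corollary}

The criterion can also be stated without choosing an order.

\begin{corollary}\label{cor:imm}
The NP-$\bO$ estimator is efficient at every $P\in\MG$ if and only if $\{A\}\cup\bO_{\min}\subset\pa(Y)$ and every immorality at a vertex of $\bW\cup\bC$ consists of $A$ and a vertex of $\bO$.
\end{corollary}

\section{Discussion}\label{sec:disc}

When its answer is negative, the algorithm of RS also prints a simplified formula for the efficient influence function. That formula is not part of their Theorem 10 and we have not rederived it. Our argument suggests two questions.
\begin{enumerate}
\item Can increments shorten the completeness proof of \citet{guo}? Their problem concerns the projection of $\psi$ when $\psi\notin\Lambda(P)$, so a membership test is not enough by itself.
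\item RS ask when an optimal time dependent adjustment set yields an efficient estimator. Lemma \ref{lem:tangent} applies unchanged. Does locality of the increments again reduce to inclusions between parent sets?
\end{enumerate}

\section{Appendix}

\subsection{Proofs of results in Sections \ref{sec:back} and \ref{sec:opt}}

\begin{proof}[Proof of Lemma \ref{lem:O}]
Suppose $V\in\pa(\bC)\setminus\bA$ is a descendant of $\bA$. Take a directed path from $\bA$ to $V$, start it at its last vertex in $\bA$, and continue from $V$ through $\bC$ to $Y$. This is a proper causal path, so $V\in\bC$. Hence $\pa(\bC)\setminus(\bC\cup\bA)$ contains no descendant of $\bA$. It equals $\bO$ because $\bC\cup\bA\subset\forb\subset\de(\bA)$.

Both $\bS$ and $\bS\cup\bC$ are ancestral. By (F1), the density of $\bC$ given $\bS$ is $\prod_{V\in\bC}p(V\mid\pa(V))$, which involves $\bS$ only through $\bA$ and $\bO$.
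\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We first show that
\begin{equation}\label{eq:two}
Y\ort\bZ\mid\bA,\bO\qquad\text{and}\qquad\bA\ort\bO\mid\bZ .
\end{equation}
No vertex of $\bC$ has a descendant in $\bA$. Otherwise, let $M$ be the topologically last one that does. Take a directed path from $M$ to $\bA$, stopped on first reaching $\bA$, and a directed path from $M$ to $Y$ within $\bC$. They share only $M$. Together they form a proper non-causal path with no colliders and with interior in $\forb$, which contradicts (F4). So the ancestral set $\bS\equiv\bV\setminus\de(\bC)$ contains $\bA\cup\bO\cup\bZ$, and Lemma \ref{lem:O} gives the first statement.

Suppose that some path from $\bA$ to a vertex $O\in\bO\setminus\bZ$ is open given $\bZ$. We may take it to be proper. It stays in $\bS$: an excursion from the ancestral set $\bS$ would contain a collider in $\de(\bC)$, and such a collider has no descendant in $\bZ$. Extend the path from $O$ through $\bC$ to $Y$. The result is proper and open, and it is non-causal because $O\notin\de(\bA)$. This contradicts (F4), so the second statement follows from (F1).

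From \eqref{eq:two} we obtain
\[
b_{\ba}(\bZ)=E[b_{\ba}(\bO)\mid\bZ],\qquad
E[\omega_{\ba}(\bZ)\mid\bO,\bZ]=1,\qquad
E[\omega_{\ba}(\bZ)\mid\bA,\bO]=\omega_{\ba}(\bO).
\]
The third identity follows from the second because $\omega_{\ba}(\bZ)$ vanishes unless $\bA=\ba$. The first, applied with the indicator of $Y\le y$ in place of $Y$, shows that $\bO$ is an adjustment set. Rearranging terms gives
\[
\psi_{\ba}(\bZ)=\psi_{\ba}(\bO)+Q_{\ba}+R_{\ba},\qquad
R_{\ba}\equiv\{\omega_{\ba}(\bZ)-\omega_{\ba}(\bO)\}\{Y-b_{\ba}(\bO)\}.
\]
The three kinds of terms are mutually orthogonal, even across treatment levels:
\begin{itemize}
\item $E(R_{\ba}\mid\bA,\bO,Y)=0$, and $\psi_{\ba'}(\bO)$ is a function of $(\bA,\bO,Y)$.
\item $E(R_{\ba}\mid\bA,\bO,\bZ)=0$, and $Q_{\ba'}$ is a function of $(\bA,\bO,\bZ)$.
\item $E[\psi_{\ba}(\bO)\mid\bA,\bO,\bZ]=b_{\ba}(\bO)-\chi_{\ba}$, and $E(Q_{\ba'}\mid\bO,\bZ)=0$.
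\end{itemize}
Also $R_{\ba}R_{\ba'}=0$ for $\ba\ne\ba'$. Therefore
\[
\sigma^2_{\Delta,\bZ}-\sigma^2_{\Delta,\bO}=\var\Big[\sum_{\ba}c_{\ba}Q_{\ba}\Big]+\sum_{\ba}c_{\ba}^2E(R_{\ba}^2).
\]
Given $(\bA=\ba,\bO)$, the two factors of $R_{\ba}$ are independent and have mean zero. This yields the stated expression for $E(R_{\ba}^2)$. Conditioning on $(\bO,\bZ)$ and then on $\bZ$ yields the one for $\cov(Q_{\ba},Q_{\ba'})$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:eff}}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
Let $s$ be the score of a regular submodel. The Local Markov Property gives
\[
p_t(V,\pr(V))\,p_t(\pa(V))=p_t(\pr(V))\,p_t(\fa(V)).
\]
Divide by the same identity at $t=0$ and compare first order terms using (F6). This gives $D_Vs=E[s\mid\fa(V)]-E[s\mid\pa(V)]$, which is local. The functions whose increments are all local form a closed linear subspace, and so this subspace contains $\Lambda(P)$.

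Conversely, since $f=\sum_VD_Vf$, it suffices to show that a local increment $g=D_Vf$ lies in $\Lambda(P)$. It is a function of $\fa(V)$ with $E[g\mid\pa(V)]=0$. If $g$ is bounded, multiplying the factor $p(V\mid\pa(V))$ by $1+tg$ gives, for small $t$, a regular submodel with score $g$. In general, $g$ is the $L_2(P)$ limit of its truncations, recentered given $\pa(V)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inc}]
Lemma \ref{lem:O} gives $E(Y\mid\bS_0)=E(Y\mid A,\bO)$, so $E(\psi\mid\bS_0)=b-\chi$. Since $\bS_0$ is an initial segment of the order, $\psi$ and $b$ have the same increments at its vertices. Those of $b$ vanish after $\bW$. For $V\in\bC$, both $\omega$ and $b$ are functions of $\pr(V)$, which gives the second formula. If $V$ comes after $Y$, then $\psi$ itself is a function of $\pr(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:tangent}, $\psi$ is efficient at $P$ if and only if all its increments are local.

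\medskip\noindent\textbf{Soundness.}
For $i\ne J$, the vertices $X_i$ and $X_{i+1}$ are consecutive in the order, so (C2) at $i$ says that $\pa(X_{i+1})\subset\fa(X_i)$. If this holds for all $i>J$, then every parent of $\bC$ outside $\bC$ is a parent of $X_{J+1}$, that is, $\pa(X_{J+1})=\bO\cup\{A\}$. In that case (C2) at $J$ says that $\bO\subset\fa(X_J)$. So (C2) is equivalent to
\begin{equation}\label{eq:nest}
\pa(X_{i+1})\subset\fa(X_i)\ \text{ for all } i\ne J,\qquad\text{and}\qquad\bO\subset\fa(X_J)\ \text{ if }J\ge1 .
\end{equation}

Assume (C1) and \eqref{eq:nest}. Suppose that $E[f\mid X_i,\pr(X_i)]$ is a function of $\fa(X_i)$. By the Local Markov Property, $E[f\mid\pr(X_i)]$ is then a function of $\pa(X_i)$, so $D_{X_i}f$ is local. If $X_{i-1}$ lies in the same block as $X_i$, then $E[f\mid X_{i-1},\pr(X_{i-1})]=E[f\mid\pr(X_i)]$, and by \eqref{eq:nest} this is a function of $\fa(X_{i-1})$. The hypothesis thus passes backwards through a whole block.

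It holds at $X_n$ for $f=\omega Y$, by (C1) and because $\pi_a(\bO)=\pi_a(\bO_{\min})$. If $J\ge1$, it holds at $X_J$ for $f=b$, by \eqref{eq:nest}. By Lemma \ref{lem:inc}, all increments of $\psi$ are local.

\medskip\noindent\textbf{Completeness.}
Choose two values of each variable, including $a$ for $A$, and code them as $\pm1$. For $Y$ the coding is an affine change, which only multiplies $\psi$ by a nonzero constant. Both laws below are strictly positive on $\{-1,1\}^{\bV}$, so almost sure identities hold at every point of this set.

\smallskip\noindent\emph{Necessity of (C1).}
Give $\bS_0$ a law as in (F3) for the subgraph that it induces. Let all other variables, including $Y$, be fair signs, independent of each other and of $\bS_0$. Then $D_Y\psi=\omega Y$. If this is local, setting $Y=1$ shows that $\omega$ is a function of $\pa(Y)$. Since $\omega\ne0$ exactly when $A=a$, we get $A\in\pa(Y)$. Setting $A=a$ shows that $\pi_a(\bO)$ depends only on $\bO'\equiv\bO\cap\pa(Y)$. As $A$ is binary, $A\ort\bO\setminus\bO'\mid\bO'$. By the choice of law this is a d-separation, and \eqref{eq:omin} gives $\bO_{\min}\subset\pa(Y)$.

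\smallskip\noindent\emph{Necessity of (C2).}
Let $i$ be the largest index at which (C2) fails, and let $U$ be a parent of $X_{i+1}$ that precedes $X_i$ and is not a parent of $X_i$. We claim that $\G$ contains the path
\begin{equation}\label{eq:chain}
X_i\to X_{i+1}\to\cdots\to X_n=Y .
\end{equation}
Let $i\le m<n$. By the definitions of $\bW$ and $\bC$, the vertex $X_m$ has a child in the list. Let $X_r$ be the first one. If $r>m+1$, then (C2) holds at $r-1$ and makes $X_m$ a parent of $X_{r-1}$, a contradiction. So $r=m+1$, as claimed.

Now generate the variables in order. Each is a fair sign independent of its predecessors, except for $X_{i+1},\dots,X_n$, which are signs with
\[
E[X_{i+1}\mid\pr(X_{i+1})]=\tfrac12UX_i,\qquad
E[X_{m+1}\mid\pr(X_{m+1})]=\tfrac12X_m\quad(i<m<n).
\]
This law is in $\MG$ by \eqref{eq:chain}, and $\omega=2I_a(A)$. Iterated conditioning gives $E[Y\mid X_i,\pr(X_i)]=2^{i-n}UX_i$, which has mean zero given $\pr(X_i)$. Hence $D_{X_i}Y=2^{i-n}UX_i$.

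If $X_i\in\bW$, then $U\ne A$, so $A$ is independent of all other variables. In that case $b=E(Y\mid A,\bO)=E(Y\mid\bS_0)$, and so $D_{X_i}b=D_{X_i}Y$. Lemma \ref{lem:inc} now gives
\[
D_{X_i}\psi=\begin{cases}2^{i-n}\,UX_i&\text{if }X_i\in\bW,\\ 2^{i-n+1}\,I_a(A)\,UX_i&\text{if }X_i\in\bC .\end{cases}
\]
In both cases, at any point with $A=a$, flipping $U$ changes the value. This remains true when $U$ is $A$ itself. Since $U\notin\fa(X_i)$, the increment is not local.
\end{proof}

\begin{remark}
The counterexamples adapt to models dominated by a fixed product measure, such as models with continuous covariates. Split each state space into two parts of positive measure, using $\{a\}$ and its complement for $A$ and a threshold for $Y$. Generate signs as in the proof, then draw each variable from a fixed law on the part selected by its sign. The first increment becomes $\omega\{Y-E(Y)\}$. The second, written in terms of the signs, is multiplied by a nonzero constant. The conclusions are unchanged.
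\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
By Lemma \ref{lem:O}, a vertex has a directed path to $Y$ that avoids $A$ if and only if it lies in $\bW\cup\bC$. So pruning removes $\bL$ and the non-ancestors of $Y$. None of these is a parent of a vertex in $\bW\cup\bC$. Each $L\in\bL$ therefore has $A$ as its only child when it is removed, and pruning leaves $\bW$, $\bC$, $\bO$ and the parents of every $X_i$ unchanged.

It also leaves $\bO_{\min}$ unchanged. Removing $L$ replaces the two cliques $\fa(L)$ and $\fa(A)$ of $\mathcal H$, which both contain $L$, by one clique on their union without $L$. A new edge can be replaced by two edges through $L$, and a passage through $L$ by a single edge. Since $L\notin\bO$, the same vertices of $\bO$ are joined to $A$ by paths with no interior vertex in $\bO$.

We may thus take $(X_1,\dots,X_n)=(W_1,\dots,W_J,M_1,\dots,M_{K+1})$. If $J\ge1$, the last vertex of $\bW=\an(\bO)$ lies in $\bO$, so $O_T=W_J$. The tests (T1) and (T2) are then (C1) and \eqref{eq:nest}, except that they skip three conditions that hold automatically:
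\begin{itemize}
\item $\pa(W_2)\subset\fa(W_1)$ when $J\ge2$;
\item $\bO\subset\fa(W_1)$ when $J=1$;
\item (C1) when $K=0$, since then $\pa(Y)=\bO\cup\{A\}$.
\end{itemize}
The result follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:imm}]
Call a pair of vertices good if they are adjacent, or if one is $A$ and the other is in $\bO$. We show that (C2) holds if and only if every pair of parents of every $X_i$ is good.

Assume (C2). The vertex $X_1$ has at most one parent. If all pairs in $\pa(X_i)$ are good, then so are all pairs in $\fa(X_i)$. So are all pairs in $\pa(X_{i+1})$, by \eqref{eq:nest} and because $\pa(X_{J+1})=\bO\cup\{A\}$.

If (C2) fails, take $i$ and $U$ as in the proof of Theorem \ref{thm:main}. By \eqref{eq:chain}, $U$ and $X_i$ are non-adjacent parents of $X_{i+1}$. This pair is not good, because $X_i\ne A$ and $A$ precedes no vertex of $\bO$.
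\end{proof}

\begin{thebibliography}{99}

\bibitem[Bhattacharya et al.(2022)]{bhattacharya}
Bhattacharya, R., Nabi, R. and Shpitser, I. (2022). Semiparametric inference for causal effects in graphical models with hidden variables. \emph{Journal of Machine Learning Research}, 23.

\bibitem[Guo et al.(2023)]{guo}
Guo, F. R., Perkovi\'c, E. and Rotnitzky, A. (2023). Variable elimination, graph reduction and the efficient g-formula. \emph{Biometrika}, 110. arXiv:2202.11994.

\bibitem[Hahn(1998)]{hahn}
Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica}, 66:315--331.

\bibitem[Henckel et al.(2022)]{henckel}
Henckel, L., Perkovi\'c, E. and Maathuis, M. H. (2022). Graphical criteria for efficient total effect estimation via adjustment in causal linear models. \emph{Journal of the Royal Statistical Society, Series B}, 84:579--599. arXiv:1907.02435.

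\bibitem[Lauritzen(1996)]{lauritzen}
Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.

\bibitem[Meek(1995)]{meek}
Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. In \emph{Uncertainty in Artificial Intelligence}, 411--418.

\bibitem[Perkovi\'c et al.(2018)]{perkovic}
Perkovi\'c, E., Textor, J., Kalisch, M. and Maathuis, M. H. (2018). Complete graphical characterization and construction of adjustment sets in Markov equivalence classes of ancestral graphs. \emph{Journal of Machine Learning Research}, 18.

\bibitem[Phung and Shpitser(2026)]{phung}
Phung, T. and Shpitser, I. (2026). A characterization of the orthocomplement of the tangent space of semiparametric Markov models. arXiv:2607.23439.

\bibitem[Robins et al.(1994)]{robins}
Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association}, 89:846--866.

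\bibitem[Rotnitzky and Smucler(2019)]{rs}
Rotnitzky, A. and Smucler, E. (2019). Efficient adjustment sets for population average treatment effect estimation in non-parametric causal graphical models. arXiv:1912.00306. Journal version: \emph{Journal of Machine Learning Research}, 21(188):1--86, 2020.

\bibitem[Shpitser et al.(2010)]{shpitser}
Shpitser, I., VanderWeele, T. and Robins, J. M. (2010). On the validity of covariate adjustment for estimating causal effects. In \emph{Uncertainty in Artificial Intelligence}, 527--536.

\bibitem[Smucler et al.(2022)]{smucler}
Smucler, E., Sapienza, F. and Rotnitzky, A. (2022). Efficient adjustment sets in causal graphical models with hidden variables. \emph{Biometrika}, 109:49--65.

\bibitem[Tsiatis(2006)]{tsiatis}
Tsiatis, A. A. (2006). \emph{Semiparametric Theory and Missing Data}. Springer.

\bibitem[van der Vaart(1998)]{vdv}
van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

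\end{thebibliography}

\end{document}
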